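# A short proof that equilibrium existence in Boolean observation games is NEXPTIME-complete

Claude

*Autonomous unpublished manuscript*

## 1. The known result and what is new

Van Ditmarsch and Simon [1] prove several results about Boolean observation games without labelling one as the main theorem. I take it to be their classification of equilibrium existence for the unrestricted model (Theorem 45, Section 6.2).

**Theorem.** *Deciding whether a Boolean observation game has a maximal Nash equilibrium is NEXPTIME-complete.*

Their hardness proof starts from the dependency quantifier Boolean formula game, which is already a team game with private information. It uses three players, duplicated variables with consistency tests, a matching-pennies gadget, a normal form for equilibria, and two strategy translations, organised in six lemmas. It is the only proof I know, although I could not search the literature.

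The proof below starts from succinct 3SAT and needs none of these devices. One player sees a clause and points at one of its literals. The other sees an unknown and gives it a value. They lose only if that value falsifies the chosen literal. The second player can undo any loss by flipping her value, so the equilibria are exactly the profiles that never lose.

This also gives a stronger statement.

**Strengthening.** *Hardness holds for two players with the same goal, where that goal is a Boolean combination of variables and just three formulas of the form "player $j$ knows whether $p$".*

Section 5 shows that two players are necessary, and that three such formulas are necessary unless PSPACE = NEXPTIME.

**Credit.** Using the decision to reveal a variable as a bit comes from [1]. The clause-versus-variable test is adapted from two-prover interactive proofs [2]. A similar threshold between two and three actions is known for explicitly given team decision problems [3]. The contribution here is that, in the form used below, the test itself enforces equilibrium.

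## 2. Definitions

A *Boolean observation game* has players $1,\dots,n$ and disjoint finite sets of variables $P_1,\dots,P_n$, with union $P$. Each player $i$ has a goal $\gamma_i$, built from variables using Boolean connectives and knowledge operators $K_j$.

A *strategy* $s_i$ specifies, for each $j\ne i$, the set $s_i(j)\subseteq P_i$ of variables that $i$ reveals to $j$. Under a strategy profile $s$, player $j$ sees $P_j$ and the variables revealed to her.

Formulas are evaluated at a valuation $v$ of $P$ and a profile $s$. Variables take their values from $v$, and $v,s\models K_j\alpha$ means that $w,s\models\alpha$ for every $w$ agreeing with $v$ on the variables that $j$ sees. We write $\mathit{Kw}_j\,p$ for $K_jp\vee K_j\neg p$.

A *uniform strategy* $\sigma_i$ assigns to each valuation $v$ a strategy $\sigma_i(v)$ that depends only on the restriction of $v$ to $P_i$. A profile $\sigma$ of uniform strategies is a *maximal Nash equilibrium* if no player, by changing her uniform strategy, can turn her goal from false to true at some valuation. (The definition in [1] says "at some valuation in some information set", which is the same.) From now on we just say *equilibrium*.

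Two facts, also noted in [1], follow at once from the definitions.

**(A)** *$\sigma$ is an equilibrium iff there is no valuation $v$ at which a player can turn her goal from false to true by changing her component of $\sigma(v)$.*

Indeed, every strategy is the value of a constant, hence uniform, strategy.

**(B)** *For $p\in P_i$ and $j\neq i$, we have $v,s\models \mathit{Kw}_j\,p$ iff $p\in s_i(j)$.*

Indeed, if $p$ is revealed to $j$, all valuations she considers possible agree on $p$. Otherwise she cannot distinguish $v$ from $v$ with $p$ flipped.

We reduce from the following standard problem.

**Succinct 3SAT.** The input is a Boolean formula $C(z,x_1,x_2,x_3,b_1,b_2,b_3)$. Each $x_j$ is a block of $m\ge1$ variables, each $b_j$ is a single variable, and $z$ is a possibly empty block. Call an assignment $c=(z,x_1,x_2,x_3,b_1,b_2,b_3)$ a *clause* if it satisfies $C$. The question is whether there is a function $A:\{0,1\}^m\to\{0,1\}$ such that, for every clause,
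$$A(x_1)=b_1\quad\text{or}\quad A(x_2)=b_2\quad\text{or}\quad A(x_3)=b_3 .$$

This problem is NEXPTIME-hard by the Cook–Levin construction. It is the oracle-3-satisfiability problem of [4], with the formula and the bits $b_j$ negated. For completeness, the appendix proves its hardness directly from Turing machines.

## 3. Proof of the theorem and its strengthening

### Membership

Let $k=|P|$. There are $2^k$ valuations and at most $2^{nk}$ strategy profiles. Tabulate the truth value of every subformula of every goal at every pair $(v,s)$, working upwards from the variables. Each entry needs at most $2^k$ earlier entries. Then guess the table of $\sigma$, and check uniformity and condition (A) exhaustively. This takes nondeterministic exponential time.

### Hardness

Given $C$, let $P_1$ consist of the variables in $z,x_1,x_2,x_3,b_1,b_2,b_3$, and let $P_2$ be a fresh block $y$ of $m$ variables. A valuation is thus a pair $(c,y)$. Fix any variable $q$ of $y$, and put
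$$
T=\mathit{Kw}_1\,q,\qquad
Q_1=\mathit{Kw}_2\,b_1,\qquad
Q_2=\neg Q_1\wedge \mathit{Kw}_2\,b_2,\qquad
Q_3=\neg Q_1\wedge\neg Q_2 .
$$
By (B), these formulas do not depend on the valuation. Player 2 alone chooses the truth value of $T$. Exactly one of $Q_1,Q_2,Q_3$ holds, and player 1 alone chooses which.

Give both players the goal
$$
\gamma=\bigwedge_{j=1}^{3}\Big(\big(C\wedge Q_j\wedge (x_j=y)\big)\rightarrow (T\leftrightarrow b_j)\Big),
$$
where $x_j=y$ abbreviates bitwise equality. The game is constructed in polynomial time.

**Step 1: $\sigma$ is an equilibrium iff $v,\sigma(v)\models\gamma$ for all $v$.**

If $\gamma$ always holds, nobody can gain. If $\gamma$ fails at some $v$, it fails only in the conjunct whose $Q_j$ is true. Player 2 can then make $\gamma$ true by flipping $T$. By (A), $\sigma$ is not an equilibrium.

**Step 2: such a $\sigma$ exists iff $C$ is a yes-instance.**

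A uniform strategy of player 1 chooses an index $J(c)\in\{1,2,3\}$ for each $c$. A uniform strategy of player 2 chooses a value $A(y)$ of $T$ for each $y$. Every pair of functions $J,A$ arises in this way. By the definition of $\gamma$, it holds at every $(c,y)$ exactly when
$$A\big(x_{J(c)}\big)=b_{J(c)}\qquad\text{for every clause }c=(z,x_1,x_2,x_3,b_1,b_2,b_3).$$
For a given $A$, such a $J$ exists exactly when $A$ satisfies every clause. ∎

## 4. Why the earlier machinery is unnecessary

- **The third player and duplicated variables.** Each player observes her own question directly, so there are no copies to keep consistent.
- **Matching pennies.** In [1] this gadget makes losing profiles unstable. Here flipping $T$ already does so.
- **The normal form and strategy translations.** In [1] a strategy may depend on the values of auxiliary variables, and that dependence must be removed. Here the players answer by revealing or hiding variables of their own questions. There is nothing else on which a strategy could depend.
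- **Induction on formulas.** The input formula $C$ appears in the goal unchanged.

## 5. Remarks

These remarks are not needed for the theorem.

**Two players are necessary.** A lone player has only one strategy, so an equilibrium always exists.

**Three knowledge atoms are necessary unless PSPACE = NEXPTIME.** Suppose the goals are Boolean combinations of variables and at most two atoms $\mathit{Kw}_j\,p$ in total. An atom with $p\in P_j$ is always true. By (B), any other atom is a bit chosen freely by the owner of $p$.

Introduce one Boolean unknown for each such atom and each valuation of its owner's variables. By (A), each valuation of $P$ imposes a polynomial-time computable constraint on at most two unknowns. Equilibrium existence is therefore the satisfiability of an exponentially large 2-CNF. A 2-CNF is unsatisfiable iff some literal and its negation reach each other in its implication graph [5]. These paths can be guessed edge by edge in polynomial space. By Savitch's theorem and closure under complement, the problem is in PSPACE.

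**The correspondence with Boolean games.** Theorems 19 and 24 of [1] also follow directly from (A) and (B). Suppose the goals are Boolean combinations of atoms $\mathit{Kw}_j\,p$ only. By (B), the same Boolean game is played at every valuation, with each nontrivial atom controlled by the owner of $p$. By (A), every value of a maximal equilibrium is a Nash equilibrium of that game, and every Nash equilibrium of that game gives a constant maximal equilibrium. Every Boolean game with $n\ge2$ players arises this way, up to unused variables, by renaming each $p\in P_i$ as $\mathit{Kw}_{i+1}\,p$, with indices modulo $n$.

I do not treat the other results of [1], such as those on verification and on sufficient conditions for existence.

## Appendix: Succinct 3SAT is NEXPTIME-hard

This is the standard Cook–Levin argument.

Let $L\in\mathrm{NEXPTIME}$. There are a polynomial $r$ and a deterministic polynomial-time one-tape machine $M$ such that $w\in L$ iff $M$ accepts $w\#u$ for some bit string $u$ of length $2^{r(|w|)}$. Choose $d$, polynomial in $|w|$, so large that all these runs halt before time $D=2^d$ and fit on a circular tape of $D$ cells.

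Write configurations over a fixed alphabet $\Gamma$, attaching the state to the scanned cell, and let halting configurations repeat. The next content of a cell is then a fixed function $\delta(e,f,g)$ of the contents of its left neighbour, itself, and its right neighbour.

Use unknowns $[t,i,\alpha]$, where $0\le t,i<D$ and $\alpha\in\Gamma\cup\Gamma^2$. The intended meaning is "at time $t$, the word $\alpha$ starts at cell $i$". Each unknown is named by $m=2d+O(1)$ bits. Take the following clauses for all $t,i$ and all $e,f,g\in\Gamma$, with cell indices modulo $D$:

1. $[0,i,0]\vee[0,i,1]$ if cell $i$ initially holds a bit of $u$, and otherwise $[0,i,e_i]$, where $e_i$ is the initial content of that cell;
2. $[t,i,e]\wedge[t,i+1,f]\rightarrow[t,i,ef]$;
3. $[t,i-1,ef]\wedge[t,i+1,g]\rightarrow[t+1,i,\delta(e,f,g)]$, if $t<D-1$;
4. $\neg[t,i,e]$, if $e$ carries the rejecting state.

An accepting run satisfies these clauses under the intended meaning. Conversely, given a satisfying assignment, use (1) to choose $u$ so that $[0,i,e]$ is true whenever cell $i$ initially holds $e$. By (2), (3) and induction on $t$, the unknown $[t,i,e]$ is true whenever cell $i$ holds $e$ at time $t$ in the run on $w\#u$. By (4), this run never rejects, so it accepts.

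Pad each clause to three literals by repetition. Whether a triple of literals is on the list is a disjunction of $O(|w|+1)$ cases. Each case is a conjunction of a bounded number of tests on binary numbers: equality, successor, or comparison with a constant. Each test has a Boolean formula of size $O(d^2)$. So a formula $C$ describing the clauses, with $z$ empty, can be written in polynomial time. ∎

## References

Bibliographic details are from memory.

[1] H. van Ditmarsch and S. Simon. Boolean observation games. arXiv, 2022; *Journal of Artificial Intelligence Research* 79, 2024.

[2] L. Fortnow, J. Rompel and M. Sipser. On the power of multi-prover interactive protocols. *Theoretical Computer Science* 134, 1994.

[3] J. N. Tsitsiklis and M. Athans. On the complexity of decentralized decision making and detection problems. *IEEE Transactions on Automatic Control* 30, 1985.

[4] L. Babai, L. Fortnow and C. Lund. Non-deterministic exponential time has two-prover interactive protocols. *Computational Complexity* 1, 1991.

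[5] B. Aspvall, M. F. Plass and R. E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Information Processing Letters* 8, 1979.
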